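# The copy–dimension trade-off in quantum information elicitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frongillo showed that a scoring rule measuring one copy of an $n$-dimensional quantum state needs a report of $n^2-1$ real numbers to elicit the spectrum or the von Neumann entropy. We determine, up to absolute constant factors, the report dimension needed when the rule may measure $m$ copies jointly. For tame scores it is $\Theta(n+n^2/m)$, and it reaches its minimum value $n-1$ exactly when $m\ge n$. We also obtain the tight order $n^2/m$, for $m\le n$, for trace distance and for Rényi entropies of non-integer order. The lower bounds come from a general theorem that replaces convexity of level sets, which fails as soon as $m\ge2$.

## 1. Introduction

### 1.1 Model

Let $n\ge2$, and let $\rho$ range over the density matrices on $\mathbb C^n$. Write $\lambda(\rho)$ for the decreasingly ordered spectrum and $H(\rho)=-\operatorname{tr}\rho\log\rho$.

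In an *$m$-copy score*, an agent submits a report $r\in R$. The principal measures $\rho^{\otimes m}$ with a finite POVM that may depend on $r$, and pays a real amount depending on $r$ and the outcome. The expected payment $S(r;\rho)$ is a real polynomial of degree at most $m$ in $\rho$.

Conversely, every family of such polynomials is realized by applying one fixed tomographically complete measurement to each copy. Indeed, every affine function of $\rho$ then has an unbiased single-copy estimator, and estimators from different copies can be multiplied. We therefore identify a score with $S$.

The score *elicits* a property $\Gamma$ if there is a link function $\psi$ such that, for every $\rho$, the maximum of $S(\cdot\,;\rho)$ is attained and every maximizer $r$ satisfies $\psi(r)=\Gamma(\rho)$. Optimal reports need not be unique, as with the eigenvector scores of [7].

Some regularity is necessary. If $\beta$ is a bijection from $\mathbb R$ onto the set of states, then $-\|\rho-\beta(r)\|_2^2$ elicits the whole state with one real number. This polynomial also cuts out the level set of $r$, so the identifiability condition of [7, 8] does not exclude the example when $m\ge2$.

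We call a score *tame* if $R$ and $S$ are definable in an o-minimal expansion of the real field. This includes all semialgebraic scores, and all scores built from arithmetic, $\exp$, $\log$, spectral decompositions and finitely many case distinctions. No continuity, concavity or nondegeneracy is assumed, and the link is arbitrary. Define

$$D_m(\Gamma)=\min\{\dim R:\text{ a tame $m$-copy score with report set $R$ elicits }\Gamma\}.$$

The same definition applies to classical distributions with $m$ independent observations.

### 1.2 Previous results

Frongillo [7] characterized truthful single-copy scores as tangent planes of convex functions. Building on Frongillo and Kash [8], he proved that the spectrum and the entropy have complexity $n^2-1$ for one copy and identifiable reports. He conjectured the same for the trace distance to a fixed state.

Casalaina-Martin, Frongillo, Morgan and Waggoner [4] introduced classical multi-observation elicitation. They showed that a polynomial of degree $m$ is elicitable with $m$ observations and one number. Applied to power sums, this gives $D_m(\lambda)\le n-1$ for $m\ge n$. Their multi-observation bounds on report dimension exclude only dimension one. They pose the case of several dimensions and several observations, for the $k$-norm, as an open question [4, §5.2].

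Blakaj and Wolf [3] proved that, for $n\ge3$, the nontrivial level sets of $H$ are nowhere semialgebraic. Jia [10] recently proved sharp bounds for central moments, including for o-minimal losses, with one observation and unique optimal reports. Sample-complexity bounds for spectrum estimation, such as [6], concern a different resource.

To my knowledge, no lower bound growing with $n$ was known for the entropy with any $m\ge2$, and no upper bound $o(n^2)$ was known for $m=o(n)$.

### 1.3 New results

**Theorem 1.** *Let $\Gamma$ be the spectrum $\lambda$ or the entropy $H$. Then $D_1(\Gamma)=n^2-1$, and $D_m(\Gamma)=n-1$ for all $m\ge n$. For $2\le m<n$, with $q=\lceil n/\lfloor m/2\rfloor\rceil$,*

$$\sum_{j=2}^n\max\Big\{1,\frac jm\Big\}\ \le\ D_m(\Gamma)\ \le\ n-1+q(2n-q-1).$$

*In particular, $D_m(\Gamma)=n-1$ if and only if $m\ge n$, and for all $n\ge2$ and $m\ge1$,*

$$\tfrac14\Big(n+\frac{n^2}m\Big)\le D_m(\Gamma)\le 6\Big(n+\frac{n^2}m\Big).$$

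The case $m=1$ is the hardness theorem of [7], with tameness in place of identifiability and uniqueness. The lower bounds allow entangled measurements, while the upper bounds need only a fixed product measurement.

The Rényi entropy, Tsallis entropy and Schatten norm of order $\alpha$ are injective functions of $P_\alpha(\rho)=\operatorname{tr}\rho^\alpha$, so they have the same complexity as $P_\alpha$.

**Theorem 2.**

*(a) Let $\Gamma$ be $P_\alpha$ with $\alpha>0$ not an integer, or $\|\rho-\rho_0\|_1$ with $\rho_0$ a fixed full-rank state. Then $D_m(\Gamma)\ge n^2/(4m)$ for all $m$, and $D_m(\Gamma)\le12n^2/m$ for $m\le n$.*

*(b) For an integer $k\ge2$, we have $D_m(P_k)=1$ if $m\ge k$, and $D_m(P_k)\ge \frac{n^2}{2m^2}-\frac1m$ if $m<k$.*

*(c) For classical distributions on $n$ outcomes, Shannon entropy has $D_m=n-1$ for every $m$. The $k$-norm has $D_m\ge (n-2)/(2m)$ for integers $k>m$.*

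Part (c) answers the question of [4] in order of magnitude, for tame scores and fixed $k$. The complexity is $\Theta(n)$ for every $m<k$ and drops to $1$ at $m=k$.

The convex characterization of [7] is unavailable with two copies. For any $C^2$ function $F$ and large enough $K$, the score
$$F(\sigma)+\langle\nabla F(\sigma),\rho-\sigma\rangle-K\|\rho-\sigma\|_2^2$$
is strictly truthful and has value function $F$. The next theorem identifies a structure that survives.

A *degree-$m$ score on $\mathbb R^N$* is a function $S:R\times\mathbb R^N\to\mathbb R$ that is a polynomial of degree at most $m$ in its second argument. For a real-analytic map $\Gamma$, let $\Gamma_{x,k}$ be its homogeneous Taylor term of degree $k$ at $x$, regarded as a polynomial on $\mathbb C^N$. Put

$$C_x(\Gamma)=\{h\in\mathbb C^N:\Gamma_{x,k}(h)=0\text{ for all }k\ge1\}.$$

This algebraic cone consists of the complex directions $h$ for which $\Gamma(x+sh)$ is constant for small $s$.

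**Theorem 3.** *Let $\Gamma$ be real-analytic on a nonempty open set $\Omega\subset\mathbb R^N$. Suppose it is elicited on $\Omega$ by a tame degree-$m$ score with $\dim R=d$. Then the following hold at every $x\in\Omega$.*

*(a) $\operatorname{codim}C_x(\Gamma)\le dm$. More precisely, let $T_1,\dots,T_e$ be real polynomials of degrees $m_1,\dots,m_e\le m$ which, on $\Omega$, are functions of $\Gamma$ and have independent differentials. Then $d\ge e$ and*
$$\operatorname{codim}C_x(\Gamma)\le m_1+\dots+m_e+(d-e)m.$$

*(b) If $\Gamma$ is scalar and $k>m$, then $\{h\in\mathbb C^N:\nabla\Gamma_{x,k}(h)=0\}$ has codimension at most $2dm$.*

## 2. Upper bounds

For $m=1$, the Brier score of [7] elicits the whole state, with $\dim R=n^2-1$. For $m\ge n$, the score $\sum_{l=2}^n(2r_l\operatorname{tr}\rho^l-r_l^2)$ elicits $n-1$ power sums, which determine the spectrum.

Let $2\le m<n$, and put $\kappa=\lfloor m/2\rfloor$ and $q=\lceil n/\kappa\rceil$. The idea, as in Krylov subspace methods, is that one vector can certify $\kappa$ distinct eigenvalues. Eigenvalues of high multiplicity will be certified by power sums instead.

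Partition $\{1,\dots,n\}$ into its residue classes $B_1,\dots,B_q$ modulo $q$. Then $1\le|B_j|\le\kappa$. A report consists of:

- real numbers $\mu_1\ge\dots\ge\mu_n$ with sum $1$;
- orthonormal vectors $w_1,\dots,w_q\in\mathbb C^n$, each up to a phase.

This semialgebraic set has dimension $n-1+\sum_{j=1}^q2(n-j)=n-1+q(2n-q-1)$. Put $p_j(z)=\prod_{i\in B_j}(z-\mu_i)$ and $\theta_l=\sum_i\mu_i^l$, and define

$$S=\sum_{l=1}^m\big(2\theta_l\operatorname{tr}\rho^l-\theta_l^2\big)-\sum_{j}\|p_j(\rho)w_j\|^2-\sum_{j,j'}\sum_{l=0}^{\kappa-1}\Big|w_{j'}^*\rho^lw_j-\frac{\delta_{jj'}}{|B_j|}\sum_{i\in B_j}\mu_i^l\Big|^2 .$$

This score is semialgebraic, is independent of the phases, and has degree at most $m$ in $\rho$. It satisfies $S\le\sum_{l=1}^m(\operatorname{tr}\rho^l)^2$. Equality holds exactly when $\theta_l=\operatorname{tr}\rho^l$ for $l\le m$ and the last two sums vanish.

Equality is attained by $\mu=\lambda(\rho)$ and $w_j=|B_j|^{-1/2}\sum_{i\in B_j}v_i$, where $v_1,\dots,v_n$ is an ordered orthonormal eigenbasis of $\rho$. It remains to show that equality forces $\mu=\lambda(\rho)$.

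Assume equality. For $a\in\mathbb R$, let $M(a)$ be the multiplicity of $a$ in $\mu$, and let $\Pi_a$ be the orthogonal projector onto $\ker(\rho-a)$.

Suppose $a$ occurs among the values $\mu_i$, $i\in B_j$. Choose a polynomial $L$ of degree less than $\kappa$ that equals $1$ at $a$ and $0$ at the other values of this block. Since $p_j(\rho)w_j=0$, we have $L(\rho)w_j=\Pi_aw_j$. The vanishing of the last sum gives

$$w_{j'}^*\Pi_aw_j=\delta_{jj'}\,\frac{|\{i\in B_j:\mu_i=a\}|}{|B_j|}.$$

So the vectors $\Pi_aw_j$, taken over the blocks in which $a$ occurs, are nonzero and mutually orthogonal. Equal entries of $\mu$ are consecutive, so there are $\min\{M(a),q\}$ such blocks.

Hence $\Delta(a)=\operatorname{rank}\Pi_a-M(a)$ is nonnegative outside $A=\{a:M(a)>q\}$, and $|A|<n/q\le\kappa$. The equalities of power sums give $\sum_a\Delta(a)f(a)=0$ for every polynomial $f$ of degree at most $m$. Taking $f=\prod_{a\in A}(z-a)^2$ shows that $\Delta=0$ outside $A$. Taking the Lagrange polynomials of $A$ then shows that $\Delta=0$ on $A$. Thus $\mu=\lambda(\rho)$.

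Since $q\le3n/m+1$, this proves the upper bounds in Theorem 1 for every function of the spectrum. The same constructions work for $\rho-\rho_0$, with $\sum_i\mu_i=0$. This proves the upper bounds in Theorem 2(a).

## 3. Proof of Theorem 3

First-order optimality conditions give equations of degree at most $m$ for the states that share an optimal report. This is Osband's principle [12]. The difficulty is that these equations may be degenerate everywhere, as for the score $-\|r-x\|^4$. Their complex solution set can then be much larger than the complexification of the real one. We overcome this by showing that the real solution set is a limit of regular complex level sets.

We use the following standard facts about definable sets and maps [5].

- Definable choice and $C^2$ cell decomposition hold. In particular, a definable map on an open ball is $C^2$ on some smaller ball.
- A definable set with empty interior is nowhere dense.
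- In a definable family of sets, the parameters with infinite fibre form a definable set.
- A definable set has finitely many connected components, each connected by piecewise $C^1$ paths.

### 3.1 A local normal form

**Lemma 4.** *Let a tame degree-$m$ score with $\dim R=d$ attain its maximum at each point of an open ball $B$. Then there exist*

- *an integer $c\le d$ and a nonempty definable open set $U\subset B$,*
- *a subset $V\subset R$, definably identified with an open subset of $\mathbb R^c$,*
- *a definable surjective $C^2$ submersion $g:U\to V$,*

*such that $S$ is $C^2$ on $V\times\mathbb R^N$, and for each $x\in U$ the report $g(x)$ is optimal and is the only optimal report in $V$.*

*Proof.* Call a definable set $R'\subset R$ *active* if the points of $B$ having an optimal report in $R'$ form a set with nonempty interior. Choose an active set of least dimension $c$. Decompose it into $C^2$ cells on which the coefficients of $S(r;\cdot)$ are $C^2$. One cell is active, and it has dimension $c$ by minimality. Identify it with an open set $V\subset\mathbb R^c$.

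Let $A(x)$ be the set of optimal reports lying in $V$. If $A(x)$ is infinite, one of its coordinate projections contains an interval. So $A(x)$ meets one of the countably many slices $V\cap\{v_i=a\}$ with $a\in\mathbb Q$. No such slice is active. By Baire's theorem, the definable set $\{x:A(x)\text{ is infinite}\}$ has empty interior. Thus $A(x)$ is finite and nonempty on some ball $U$.

Choose definably $g(x)\in A(x)$ and $\delta(x)>0$ so that no other point of $A(x)$ is within distance $\delta(x)$ of $g(x)$. On a smaller ball, $\delta$ is continuous and $g$ is $C^2$ of constant rank. This rank is $c$, since otherwise the image of a small ball would be active and of dimension less than $c$. Finally, shrink $U$ until $\operatorname{diam}g(U)<\inf_U\delta$, and replace $V$ by $g(U)$. ∎

Whenever we shrink $U$ below, we replace $V$ by $g(U)$. The conclusions of Lemma 4 are preserved.

Call a polynomial map $\Phi:\mathbb R^N\to\mathbb R^c$ *stable along $X$* if $\Phi$ vanishes on $X$ and the image of every neighbourhood of every point of $X$ contains a neighbourhood of $0$.

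**Lemma 5.** *In Lemma 4, let $T=(T_1,\dots,T_e)$, $e\ge0$, be polynomials that are constant on the fibres of $g$ and have independent differentials. Then $e\le c$. After shrinking $U$, every fibre $X$ of $g$ is connected and has a map $\Phi:\mathbb R^N\to\mathbb R^c$, stable along $X$, such that $\Phi_i-T_i$ is constant for $i\le e$ and $\deg\Phi_i\le m$ for $i>e$.*

*Proof.* We have $T=\bar T\circ g$ for a definable $C^2$ submersion $\bar T$, so $e\le c$. After shrinking and a definable $C^2$ change of coordinates on $V$, reports are pairs $(a,b)\in\mathbb R^e\times\mathbb R^{c-e}$ and $g=(T,g')$. Put $G(a,b;x)=\nabla_bS(a,b;x)$. It has degree at most $m$ in $x$.

For each $x$, the function $b\mapsto S(T(x),b;x)$ has the unique maximizer $g'(x)$. Its critical set has finitely many components, and the function is constant on each. So $g'(x)$ is an isolated critical point. Choosing a definable isolation radius and shrinking as in Lemma 4, we obtain

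$$G(T(x),b;x)=0\iff b=g'(x)\qquad\text{for }x\in U,\ (T(x),b)\in V.\tag{1}$$

Shrink once more, so that $U$ is the image of a product of three balls under a definable diffeomorphism $\gamma$ with $g(\gamma(u,a,b))=(a,b)$. The fibres are now connected. For the fibre $X$ over $(a_0,b_0)$, set

$$\Phi(x)=\big(T(x)-a_0,\ G(a_0,b_0;x)\big).$$

This map vanishes on $X$. If $e=c$, it is a submersion along $X$ and hence stable.

Otherwise fix $u$ and a small $\eta>0$. By (1), the homotopy

$$K_t(z)=G\big(a_0,\,b_0+(1-t)z;\ \gamma(u,a_0,b_0-tz)\big),\qquad 0\le t\le1,$$

has no zero on the sphere $|z|=\eta$. The map $K_0$ is the gradient of a function whose only critical point in the ball $|z|\le\eta$ is a maximum. A gradient has Brouwer index $\pm1$ at an isolated critical point that is a local extremum [1]. So $K_1$ has degree $\pm1$ on this ball.

For all sufficiently small $(\varepsilon',\varepsilon'')$, the nearby map

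$$z\mapsto G\big(a_0,b_0;\gamma(u,a_0+\varepsilon',b_0-z)\big)-\varepsilon''$$

also has degree $\pm1$, so it has a zero in the ball. At the corresponding point of $U$ we have $\Phi=(\varepsilon',\varepsilon'')$. As $u$ is arbitrary and $\eta$ is arbitrarily small, $\Phi$ is stable along $X$. ∎

### 3.2 Approximation by regular level sets

**Lemma 6.** *Let $\Phi:\mathbb R^N\to\mathbb R^c$ be stable along a $C^1$ submanifold $X$ of dimension $N-c$. For a dense set of $x\in X$, there are real affine coordinates $(\xi,y)\in\mathbb R^{N-c}\times\mathbb R^c$ centred at $x$, and a holomorphic map $\varphi(\xi,\tau)\in\mathbb C^c$ defined near $0\in\mathbb C^{N-c}\times\mathbb C$, with the following properties.*

1. *The map $\varphi(\cdot,0)$ is algebraic, and near $x$ the manifold $X$ is its graph over the real $\xi$.*
2. *For small $\tau\ne0$, the graph of $\varphi(\cdot,\tau)$ lies in a level set of $\Phi:\mathbb C^N\to\mathbb C^c$ at a regular value.*

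*Proof.* The case $c=0$ is trivial. The complex critical values of $\Phi$ lie in a proper algebraic subset of $\mathbb C^c$. Choose a real vector $\varepsilon\neq0$ outside it. Then $t\varepsilon$ is a regular value for all $t$ outside a finite set $E\subset\mathbb C$, and we include $0$ in $E$. Let

$$W=\overline{\{(z,t)\in\mathbb C^N\times(\mathbb C\setminus E):\Phi(z)=t\varepsilon\}},\qquad Z=W\cap\{t=0\}\subset\mathbb C^N.$$

Stability gives $X\subset Z$. The algebraic set $W$ has pure dimension $N-c+1$, and none of its components lies in $\{t=0\}$. So $Z$ has pure dimension $N-c$.

Let $\nu:\widetilde W\to W$ be the normalization, and let $\widetilde Z=\nu^{-1}(Z)$ with its reduced structure. The map $\nu$ is finite and surjective, and $\widetilde W$ is nonsingular in codimension one. Hence there is an algebraic set $Z'\subset Z$ of dimension less than $N-c$ such that every point of $Z\setminus Z'$

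- is a smooth point of $Z$, and
- has a preimage at which $\widetilde W$ and $\widetilde Z$ are smooth and $\nu:\widetilde Z\to Z$ is a local biholomorphism.

The real points of $Z'$ form a semialgebraic set of dimension less than $N-c$. So $X\setminus Z'$ is dense in $X$.

Take $x\in X\setminus Z'$ and choose coordinates with $T_xX=\{y=0\}$. By dimension, $T_xZ=T_xX\otimes\mathbb C$, so $\xi$ is a local coordinate system on $Z$. At the chosen preimage of $x$, the function $t$ is a unit times a power of a local equation of $\widetilde Z$. Absorbing a root of the unit, we get $t=\tau^p$ with $p\ge1$, where $\tau$ is a local equation of $\widetilde Z$.

Then $(\xi,\tau)$ are local coordinates on $\widetilde W$. Let $\varphi$ express $y$ in these coordinates. We have $\Phi(\xi,\varphi(\xi,\tau))=\tau^p\varepsilon$, which proves property 2. Near $x$, the graph of $\varphi(\cdot,0)$ is $Z$, and $X\subset Z$ is a graph over the real $\xi$. This proves property 1. ∎

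### 3.3 Counting equations

For regular level sets, the two counts below are classical. The first counts lines on varieties of low degree. The second bounds the singular locus of a short sum of products, as in [2].

By the projective dimension theorem, an algebraic cone has codimension at most $D$ if and only if it contains a unit vector in every linear subspace of dimension $D+1$. The common zero set of $D$ forms of positive degree has this property.

Taylor coefficients are continuous in $x$, and unit spheres are compact. So the points at which either codimension bound of Theorem 3 holds form a closed subset of $\Omega$. It suffices to find one such point in each ball.

Apply Lemma 4 in the ball. Since $\Gamma=\psi\circ g$, both $\Gamma$ and $T$ are constant on the fibres of $g$. Lemma 5 gives $e\le c\le d$, a fibre $X$, and a stable map $\Phi$. For part (b), take $e=0$. Lemma 6 gives $x$ and $\varphi$.

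Extend $\Gamma$ holomorphically near $x$. Then

$$\Gamma(\xi,\varphi(\xi,0))=\Gamma(x)\tag{2}$$

holds for small real $\xi$, and hence for small complex $\xi$.

For small $\tau\ne0$, put $x_\tau=(0,\varphi(0,\tau))$. Near $x_\tau$, the graph of $\varphi(\cdot,\tau)$ coincides with the level set of $\Phi$ containing it, because both are complex manifolds of dimension $N-c$. Expand into homogeneous forms:

$$\Phi_i(x_\tau+h)-\Phi_i(x_\tau)=\sum_{j\ge1}\Phi^\tau_{ij}(h).$$

There are at most $D=m_1+\dots+m_e+(c-e)m$ of these forms.

**Proof of (a).** Let $L\subset\mathbb C^N$ be a subspace of dimension $D+1$. Choose a unit vector $h_\tau=(\xi_\tau,y_\tau)\in L$ at which all the forms $\Phi^\tau_{ij}$ vanish. Then $\Phi$ is constant on the line $x_\tau+\mathbb Ch_\tau$, so

$$\varphi(0,\tau)+sy_\tau=\varphi(s\xi_\tau,\tau)$$

for $s$ near $0$. By the identity theorem, this holds on a disc whose radius does not depend on $\tau$.

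Let $\tau\to0$ along a sequence on which $h_\tau$ converges to a unit vector $h=(\xi_0,y_0)\in L$. We get $sy_0=\varphi(s\xi_0,0)$ on that disc. By (2), $h\in C_x(\Gamma)$. Hence $\operatorname{codim}C_x(\Gamma)\le D$, and (a) follows because $c\le d$.

**Proof of (b).** The function $F_\tau(\xi,y)=\Gamma(\xi,y)-\Gamma(\xi,\varphi(\xi,\tau))$ vanishes, near $x_\tau$, on the regular level set of $\Phi$. So $F_\tau=\sum_i a_i\cdot(\Phi_i-\Phi_i(x_\tau))$ for some holomorphic germs $a_i$. Its Taylor term of degree $k$ at $x_\tau$ is therefore

$$\sum_{i=1}^c\sum_{j=1}^m a_{i,k-j}\,\Phi^\tau_{ij},$$

where $a_{i,k-j}$ is a form of degree $k-j\ge1$. The gradient of this sum vanishes wherever all of its at most $2cm$ factors vanish. Thus it vanishes at a unit vector in every subspace of dimension $2cm+1$.

By (2), $F_\tau\to\Gamma-\Gamma(x)$ uniformly on a complex neighbourhood of $x$. So these Taylor terms converge to $\Gamma_{x,k}$. Passing to a limit of the unit vectors proves (b). ∎

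## 4. The spectrum and the entropy

Identify the trace-one Hermitian matrices with $\mathbb R^N$, where $N=n^2-1$. The complex directions are then the traceless complex matrices. Let $\Omega_0$ be the set of full-rank states with simple spectrum. On it, $\lambda$ is real-analytic.

We use a theorem of Ovsienko, extended to all reductive Lie algebras by Moreau [11].

**Fact 7.** *Let $x$ be a complex $n\times n$ matrix with distinct eigenvalues, and put $\chi_h(z,s)=\det(zI-x-sh)$. The coefficients of $z^{n-k}s^j$, for $1\le j\le k\le n$, form a regular sequence of $n(n+1)/2$ homogeneous polynomials in $h\in M_n(\mathbb C)$. In particular, $\{h:\chi_h=\chi_0\}$ has dimension $n(n-1)/2$.*

It follows that every fibre of $h\mapsto\chi_h$ has dimension at most $n(n-1)/2$. Indeed, the local fibre dimension is upper semicontinuous and is invariant under nonzero scaling of $h$. So if $C$ is an algebraic cone of traceless matrices and $\{\chi_h:h\in C\}$ has dimension at most $f$, then

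$$\operatorname{codim}C\ \ge\ \frac{n(n+1)}2-1-f.\tag{3}$$

### 4.1 The spectrum

We prove the lower bounds assuming only that a tame score with $\dim R=d$ elicits $\lambda$ on some nonempty open set $\Omega\subset\Omega_0$.

Use the polynomials $\operatorname{tr}\rho^j$, $2\le j\le\min(m,n)$, as the $T_i$ in Theorem 3(a). Their differentials are independent, because $I,\rho,\dots,\rho^{n-1}$ are linearly independent for $\rho\in\Omega_0$.

If $m\ge n$, the inequality $d\ge e$ gives $d\ge n-1$.

If $m<n$, apply (3) to $C_x(\lambda)$ with $f=0$. Together with Theorem 3(a), this gives

$$\sum_{j=2}^nj\ \le\ \operatorname{codim}C_x(\lambda)\ \le\ \sum_{j=2}^mj+(d-m+1)m.$$

Hence
$$d\ \ge\ m-1+\sum_{j=m+1}^n\frac jm\ =\ \sum_{j=2}^n\max\Big\{1,\frac jm\Big\}.$$

For $m=1$ we can do better. Within a ball in $\Omega$, the states for which a given report is optimal form a convex set. The strictly convex function $\operatorname{tr}\rho^2$ is constant on this set, so the set has at most one point. The submersion in Lemma 4 is therefore injective, and $d\ge c=n^2-1$.

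In all cases,
$$d\ge\max\{n/2,\ n^2/(2m)\}\ge\tfrac14(n+n^2/m).$$

### 4.2 Eliciting the entropy reveals the spectrum

Like [3], the next lemma uses the monodromy of the logarithm. It applies to arbitrary algebraic arcs inside a level set, which is what we need for fibres of high codimension.

**Lemma 8.** *Let $p_1,\dots,p_n$ be positive, real-analytic, algebraic functions on an interval, with $\sum_i p_i=1$. If $\sum_ip_i\log p_i$ is constant, then every $p_i$ is constant.*

*Proof.* The $p_i$ extend to nonzero meromorphic functions on a common compact connected Riemann surface $\Sigma$. Fix $P\in\Sigma$. Continue the identity $\sum_i p_i\log p_i=\text{const}$ to a punctured neighbourhood of $P$, and then once around $P$. Subtracting the two identities gives

$$\sum_i\operatorname{ord}_P(p_i)\,p_i\equiv0\quad\text{on }\Sigma.\tag{4}$$

Fix $t_0$ in the interval and put $u=\sum_ip_i(t_0)\log|p_i|$. This function is harmonic away from the zeros and poles of the $p_i$. At any such point $P$, its logarithmic singularity has coefficient $\sum_ip_i(t_0)\operatorname{ord}_P(p_i)$, which is zero by (4). So $u$ extends harmonically to $\Sigma$ and is constant.

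Therefore $\sum_ip_i(t_0)\log\big(p_i(t_0)/p_i(t)\big)=0$ for all $t$ in the interval. The equality case of Gibbs' inequality gives $p(t)=p(t_0)$. ∎

Now suppose a tame score elicits $H$. Apply Lemmas 4 and 5, with $e=0$, in a ball inside $\Omega_0$. Each fibre $X$ of $g$ is connected, and $H$ is constant on it.

Take a point $x\in X$ as in Lemma 6. Along each real arc $t\mapsto(t\xi,\varphi(t\xi,0))$, the eigenvalues satisfy the hypotheses of Lemma 8, so they are constant. The differential of $\lambda|_X$ thus vanishes at $x$. Such points are dense in $X$, so the differential vanishes everywhere, and $\lambda$ is constant on $X$.

Consequently, the score restricted to the report set $V$ elicits $\lambda$ on $U$. Since $\dim V\le d$, every bound in §4.1 applies to $H$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The upper bounds in (a) were proved in §2.

**Non-integer orders.** Let $x\in\Omega_0$ and $h\in C_x(P_\alpha)$. Let $\mu_i(s)$ be the eigenvalues of $x+sh$ near $s=0$, and let $\ell_i=\log\mu_i$ be real at $s=0$. These germs continue along every path avoiding the finite set $E$ of values $s$ at which $x+sh$ is singular or has a repeated eigenvalue.

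A loop based at $0$ takes $\ell_i$ to $\ell_{\sigma(i)}+2\pi\mathrm i\,k_i$, for a permutation $\sigma$ and integers $k_i$. The function $\sum_i\exp(\alpha\ell_i)$ is constant, so evaluation at $0$ after the loop gives

$$\sum_i\exp(2\pi\mathrm i\,\alpha k_i)\,\mu_{\sigma(i)}(0)^\alpha=\sum_i\mu_i(0)^\alpha.$$

All $\mu_i(0)$ are positive. Taking real parts shows that $\alpha k_i\in\mathbb Z$ for every $i$.

Let $b\ge2$ be the reduced denominator of $\alpha$ if $\alpha$ is rational, and let $b=2$ otherwise. In either case $b$ divides every $k_i$. Loops therefore permute the functions $\exp(\ell_i/b)$.

Their $j$-th elementary symmetric function is thus single-valued and holomorphic on $\mathbb C\setminus E$. It is bounded by a constant times $(1+|s|)^{j/b}$. So it is a polynomial of degree at most $\lfloor j/2\rfloor$, with constant term determined by $x$.

The coefficients of $\chi_h$ are polynomials in the coefficients of these $n$ symmetric functions. Hence (3) applies with $f=\sum_{j=1}^n\lfloor j/2\rfloor\le n^2/4$. Theorem 3(a) gives

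$$dm\ \ge\ \frac{n(n+1)}2-1-\frac{n^2}4\ \ge\ \frac{n^2}4 .$$

**Trace distance.** Choose a full-rank state $\rho$ near $\rho_0$ such that $x=\rho-\rho_0$ has distinct nonzero eigenvalues, exactly $p=\lfloor n/2\rfloor$ of them positive. Near $\rho$, the property $\Gamma$ is twice the sum of the $p$ largest eigenvalues of the difference, so it is analytic.

Let $h\in C_\rho(\Gamma)$, and continue the eigenvalues of $x+sh$ around a loop. The sum of the first $p$ is constant, and no other $p$ eigenvalues of $x$ have that sum. So the loop preserves both the first $p$ eigenvalues and the last $n-p$, as sets.

As above, the $j$-th elementary symmetric function of each group is a polynomial in $s$, now of degree at most $j$, with prescribed constant term. For $j=1$ both polynomials are constant, since $h$ is traceless. So (3) applies with $f=\binom{p+1}2+\binom{n-p+1}2-2$, and

$$dm\ge p(n-p)+1\ge n^2/4.$$

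This proves (a).

**Integer orders.** If $m\ge k$, the score $2r\operatorname{tr}\rho^k-r^2$ elicits $P_k$. A tame report set of dimension zero is finite and cannot suffice. So $D_m(P_k)=1$.

If $m<k$, the Taylor term of degree $m+1$ at $I/n$ is a nonzero multiple of $\operatorname{tr}h^{m+1}$. Its gradient on the traceless matrices vanishes exactly when $h^m$ is scalar.

Up to scaling, such matrices lie in finitely many conjugacy classes, with $h^m=I$ or $h^m=0$. In each class the centralizer has dimension $\sum_{i=1}^mn_i^2$, where $\sum_in_i=n$. Here the $n_i$ are the eigenvalue multiplicities in the first case, and the numbers $\dim(\ker h^i/\ker h^{i-1})$ in the second. By Cauchy–Schwarz, $\sum_in_i^2\ge n^2/m$.

The cone therefore has dimension at most $n^2-n^2/m+1$. Theorem 3(b) gives $2dm\ge n^2/m-2$, which proves (b).

**Classical distributions.** Here $N=n-1$. For Shannon entropy, apply §4.2 with the probabilities in place of the eigenvalues. It shows that the fibres of $g$ are points, so $d\ge n-1$. Reporting the whole distribution attains this bound.

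The $k$-norm is an injective function of $\sum_ip_i^k$. At the uniform distribution, the Taylor term of degree $m+1\le k$ of this sum is a nonzero multiple of $\sum_ih_i^{m+1}$. Its gradient on $\{\sum_i h_i=0\}$ vanishes exactly when $h_1^m=\dots=h_n^m$. This set has dimension at most one, so Theorem 3(b) gives $2dm\ge n-2$. This proves (c). ∎

## 6. A lower bound without tameness

The order $n^2/m$ is also forced under the smoothness and identifiability assumptions of [4]. In fact, continuity suffices in place of smoothness.

**Proposition 9.** *Suppose $\lambda$ or $H$ is a function of a continuous map $\hat\Gamma$ from states to $\mathbb R^d$. Suppose each level set of $\hat\Gamma$ is cut out by finitely many real polynomials of degree at most $m$. Then $d\ge n^2/(4m)$.*

*Proof.* A continuous map from a closed $N$-ball to $\mathbb R^d$ has a fibre of dimension at least $N-d$ [9, Theorem VI 7]. Apply this to a ball inside $\Omega_0$. Let $Q$ be the sum of the squares of the polynomials cutting out that level set.

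The semialgebraic set $\{Q=0\}\cap\Omega_0$ has a nonempty relatively open subset $X$ that is a $C^1$ graph $y=y(\xi)$ of codimension $c\le d$. Each $y(\xi)$ is a strict local minimizer of $Q(\xi,\cdot)$. Minimizing $Q(\xi,y)-\langle\varepsilon,y\rangle$ over a small ball, for small $\varepsilon$, shows that $\Phi=\nabla_yQ$ is stable along $X$. This map has degree at most $2m-1$.

By Lemmas 6 and 8, $\lambda$ is constant on $X$ near any point $x$ supplied by Lemma 6. The count in §3.3 uses only this constancy, so it gives $\operatorname{codim}C_x(\lambda)\le c(2m-1)$. By (3), this codimension is at least $n^2/2$. ∎

Two questions remain open. For $1\ll m\ll n$, the leading constants of $n^2/m$ in Theorem 1 are $1/2$ and $4$, and I have not closed this gap. Also, the score in §2 has a unique optimal spectrum but many optimal certificates $w_j$. I do not know whether the same order can be attained with a unique optimal report at every state.
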